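\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\title{On odd covering systems and the irreducibility of $x^n+f(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1967 Schinzel showed that, if there is no covering system with distinct odd moduli, then for every integer polynomial $f\neq 1$ with $f(0)\neq 0$ and $f(1)\neq -1$ the polynomial $x^n+f(x)$ is irreducible for all $n$ in some arithmetic progression. We prove this conclusion unconditionally whenever $f(1)$ is even. We also show, for every $f\neq\pm1$ with $f(0)\neq 0$, that one of $f(x)\pm x^n$ is irreducible along a progression, apart from a divisor of $x^4-1$. Both results come from a new case of the Erd\H{o}s--Selfridge conjecture, proved for random systems of congruences. In particular, a covering system with distinct odd moduli must contain three moduli $dq^a$, $dq^b$, $dq^c$ with $q\in\{3,5,7\}$. The main tool is a variant of the distortion method in which second moments grow, to first order, no faster than they do without distortion.
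\end{abstract}
\maketitle

\section{Introduction}

A \textit{covering system} is a finite list of congruences, with moduli greater than 1, such that each integer satisfies one or more of them. It is \textit{distinct} when no modulus is repeated, and an \textit{odd covering} when it is distinct and all of its moduli are odd.

Covering systems can force every member of a family of polynomials to be reducible. In the following example of Schinzel (see \cite{SSS}), the polynomial
\begin{equation}
12x^n+3x^9+8x^8+6x^7+9x^6+8x^4+3x^3+6x+5 \label{eq:example}
\end{equation}
is divisible by the $m$-th cyclotomic polynomial whenever $n\equiv a \pmod m$, for each of
\[(a,m)=(1,2),\ (2,3),\ (2,4),\ (4,6),\ (0,12).\]
These five congruences cover the integers, so \eqref{eq:example} is never irreducible, although no single factor is responsible. This paper concerns whether the same thing can happen when the coefficient of $x^n$ is $1$.

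\subsection{Notation}
The letters $p$ and $q$ are reserved for primes. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$ and $P^-(1)=\infty$. We write $\Phi_m$ for the $m$-th cyclotomic polynomial, and we count $1$ as a power of $2$. Irreducible always means irreducible over $\Q$, and a \textit{progression} is an infinite arithmetic progression of positive integers. The \textit{distance} between two polynomials is the sum of the absolute values of the coefficients of their difference.

For an odd prime $q$, a \textit{$q$-line} is a set $\{d,dq,dq^2,\ldots\}$ with $d$ odd and $q\nmid d$.

\subsection{Background}
An integer is a \textit{covering number} if the moduli of a distinct covering system can be chosen among its divisors, as they were from the divisors of 12 above. McNew and Setty \cite{MS} recently showed that the covering numbers have a natural density and estimated it. The central open question about this set, which they recall, is whether it has an odd element.

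\begin{conjecture}[Erd\H{o}s--Selfridge] \label{conj:ES}
Odd coverings do not exist.
\end{conjecture}

Following Hough's solution \cite{Hough} of the minimum modulus problem, Hough and Nielsen \cite{HN} proved that an odd covering has a modulus divisible by 3. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} then introduced the distortion method, and in \cite{BBMSTsf} they ruled out odd coverings with squarefree moduli. The strongest restrictions we know of are those of Dai, Li, Li and Yi \cite{DLLY}: the least common multiple of the moduli of an odd covering is divisible by 45, and the least modulus is at most 9. They also show that every distinct covering system has a modulus below 14000.

\subsubsection{Schinzel's problem}
Much of the early interest in Conjecture \ref{conj:ES} came from Schinzel's discovery \cite{Sch67} that it implies the following statement.

\begin{conjecture}[Schinzel] \label{conj:Sch}
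If $f\in\Z[x]$ satisfies $f(0)\neq0$, $f(1)\neq-1$ and $f\neq1$, then $x^n+f(x)$ is irreducible for all $n$ in some progression.
\end{conjecture}

Schinzel also showed that Conjecture \ref{conj:Sch} implies that in every covering system one modulus divides another. That consequence was proved in \cite{BBMST}, but to our knowledge the conjecture itself has remained open. After reversing the order of the coefficients it becomes the polynomial form of Sierpi\'nski's problem, which asks whether $f(x)x^n+1$ can be reducible for all $n$ when $f(1)\neq-1$. This form was studied by Filaseta \cite{Fil02} and by Filaseta, Ford and Konyagin \cite{FFK}.

Schinzel's motivation was Tur\'an's question of how far an integer polynomial can be from an irreducible one, in the version where the degree is allowed to increase. For this purpose $f(x)-x^n$ serves as well as $f(x)+x^n$. By adding a second monomial, he later proved \cite{Sch70} that there are infinitely many irreducible polynomials within distance 2 of $f$ if $f(0)\neq0$, and within distance 3 in general. See \cite{Fil14} for a survey.

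\section{Results}

\begin{theorem} \label{thm:main}
Let $f\in\Z[x]$ with $f(0)\neq0$. If $f(1)$ is even, then $x^n+f(x)$ is irreducible for all $n$ in some progression.
\end{theorem}

When $m$ is a power of 2 the value $\Phi_m(1)$ is even, so $\Phi_m$ cannot divide $x^n+f(x)$ if $f(1)$ is even. Theorem \ref{thm:main} is therefore a special case of the first part of the next theorem, which has no parity condition.

\begin{theorem} \label{thm:general}
Let $f\in\Z[x]$ with $f(0)\neq0$ and $f\neq\pm1$.
\begin{enumerate}
\item For all $n$ in some progression, $x^n+f(x)$ is an irreducible polynomial times a possibly empty product of polynomials $\Phi_m$ with $m$ a power of $2$.
\item For some sign $\epsilon=\pm1$ and all $n$ in some progression, $\epsilon x^n+f(x)$ is an irreducible polynomial times a divisor of $x^4-1$.
\end{enumerate}
\end{theorem}

For comparison, the minimum modulus theorem of \cite{DLLY} only allows one to avoid the factors $\Phi_m$ with $m\geq14000$. Applying Theorem \ref{thm:main} to $x^{\deg f}f(1/x)$ answers the Sierpi\'nski form of the problem for the same class of polynomials.

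\begin{corollary}
If $f\in\Z[x]$ is nonzero and $f(1)$ is even, then $f(x)x^n+1$ is irreducible for all $n$ in some progression.
\end{corollary}

Applying Theorem \ref{thm:general}(2) to $f$, or to $f+1$ when $f(0)=0$, lowers each of Schinzel's distances by one, outside an explicit set of exceptions.

\begin{corollary} Let $f\in\Z[x]$.
\begin{enumerate}
\item If $f(0)\neq0$ and none of $|f(1)|$, $|f(-1)|$, $|f(\sqrt{-1})|$ equals $1$, then infinitely many irreducible polynomials lie at distance $1$ from $f$.
\item If $f(0)=0$, and either $f(1)$ is odd or these three numbers all exceed $2$, then infinitely many irreducible polynomials lie at distance $2$ from $f$.
\end{enumerate}
\end{corollary}

Neither distance can be reduced, since in the second case $x$ divides $f(x)\pm x^n$ for all $n\geq1$.

These theorems rest on a result about Conjecture \ref{conj:ES}. The congruences attached to a polynomial may have even moduli, and their moduli may contain arbitrarily high prime powers, so the restrictions on odd coverings quoted above do not apply to them. However, once $n$ is fixed at random modulo a large power of 2, we are left with odd moduli, of which few lie on any one line on average.

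\begin{definition}
A \textit{random odd system} is a family $(\cS_\omega)_{\omega\in\Omega}$, indexed by a finite probability space, in which each $\cS_\omega$ is a finite set of congruences with distinct odd moduli greater than 1. For a line $\ell$, we let $N_\ell(\omega)$ be the number of moduli of $\cS_\omega$ that lie in $\ell$.
\end{definition}

\begin{theorem} \label{thm:cover}
Suppose that a random odd system satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $\E\max(N_\ell,1)\leq2$ for every $3$-line, $5$-line and $7$-line $\ell$.
\item[(b)] $\E N_\ell\leq \frac53$ for every $3$-line $\ell$.
\end{enumerate}
Then at least one $\cS_\omega$ is not a covering system.
\end{theorem}

Taking $\Omega$ to be a single point gives a new restriction on odd coverings, which contains the squarefree theorem of \cite{BBMSTsf}.

\begin{corollary}
Every odd covering has three moduli $dq^a$, $dq^b$, $dq^c$ with $0\leq a<b<c$ and $q\in\{3,5,7\}$.
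\end{corollary}

We have not proved either conjecture in full. Conjecture \ref{conj:Sch} remains open for those $f$, necessarily with $f(1)$ odd, for which some $\Phi_{2^\alpha}$ divides some $x^n+f(x)$. Such factors can confine $n$ to a single class modulo a large power of 2, and then our averaging is not available.

\section{A reweighted sieve} \label{sec:sieve}

Fix a random odd system, and an integer $\nu\geq1$ such that no modulus is divisible by the $(\nu+1)$-st power of a prime. As in \cite{Hough,BBMST}, we reveal an integer one prime at a time. For $p\geq3$ let
\[X_p\coloneqq\Omega\times\prod_{3\leq q\leq p}\Z/q^\nu\Z .\]
For $x=(\omega,y)\in X_p$ and an integer $e$ with $P^-(e)>p$, let $L_{p,e}(x)$ be the number of congruences $a \pmod{de}$ in $\cS_\omega$ for which $P^+(d)\leq p$ and $y\equiv a\pmod d$. We say that $x$ \textit{survives} if $L_{p,1}(x)=0$. We will construct a measure $\mu_p$ on the surviving points of $X_p$. If $\mu_p\neq0$ for a prime $p$ exceeding every modulus, then some $\cS_\omega$ is not a covering system.

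The first measure $\mu_3$ is chosen in Section \ref{sec:small}. Now let $p\geq5$, and let $p'$ be the prime before $p$. For a surviving point $x\in X_{p'}$, let $v(x)$ be the proportion of $t\in\Z/p^\nu\Z$ for which $(x,t)$ does not survive. On the surviving points of $X_p$ we define
\begin{equation}
\mu_p(x,t)\coloneqq\bigl(1+v(x)\bigr)\,\frac{\mu_{p'}(x)}{p^\nu}. \label{eq:weight}
\end{equation}
The fibre over $x$ has mass $(1-v(x)^2)\mu_{p'}(x)$. Since $v\leq\sum_{j\geq1}p^{-j}L_{p',p^j}$, the triangle inequality in $L^2$ bounds the mass lost at $p$ by
\begin{equation}
\mu_{p'}(X_{p'})-\mu_p(X_p)=\int v^2\,d\mu_{p'}\leq\frac{H_{p'}}{(p-1)^2},
\qquad\text{where}\quad H_p\coloneqq\sup_e\int L_{p,e}^2\,d\mu_p. \label{eq:loss}
\end{equation}

The distortion method of \cite{BBMST} uses the weight $\min\{(1-v)^{-1},(1-\delta)^{-1}\}$ in place of $1+v$. With $\delta=\frac12$ it gives the same bound for the loss, and its bound for the second moment grows by a factor of about $1+6/p$. We obtain about $1+3/p$, as for the uniform measure. The reason is that a fibre on which the weight is large has also lost mass, and we use this loss in bounding the next second moment.\footnote{A different refinement, using the size of the weight on each fibre, appears in \cite{DLLY}.}

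\begin{definition}
A pair of positive numbers $(h,b)$ is \textit{suitable} for $p$ if
\begin{equation}
(1+v)^2\leq(h+v^2)\bigl(b+p(1-v)\bigr)\qquad\text{for all }0\leq v\leq1. \label{eq:suitable}
\end{equation}
Given such a pair, we put $c_{ij}=bp^{-i-j}+2p^{-\max(i,j)}$ for $i,j\geq1$. We also put $\lambda_0=1+h$ and $\lambda_j=\sum_{i\geq1}c_{ij}$ for $j\geq1$.
\end{definition}

Summing the series gives
\begin{equation}
\sum_{j\geq0}\lambda_j=1+h+\frac{b+2p+2}{(p-1)^2}. \label{eq:lambdasum}
\end{equation}

\begin{lemma} \label{lem:step}
Let $(h,b)$ be suitable for $p$, let $P^-(e)>p$, and write $L_j=L_{p',ep^j}$. Then
\begin{equation}
\int L_{p,e}^2\,d\mu_p\ \leq\ \int\Bigl(\lambda_0L_0^2+\sum_{i,j\geq1}c_{ij}L_iL_j\Bigr)d\mu_{p'}\ \leq\ \sum_{j\geq0}\lambda_j\int L_j^2\,d\mu_{p'}. \label{eq:step}
\end{equation}
\end{lemma}

\begin{proof}
Fix a surviving $x\in X_{p'}$. Then $L_{p,e}(x,t)=L_0(x)+Y(t)$, where $Y$ is a sum of indicator functions of residue classes, with $L_j(x)$ classes modulo $p^j$ for each $j\geq1$. Put
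\[U=\sum_{j\geq1}p^{-j}L_j,\qquad V=\sum_{i,j\geq1}p^{-\max(i,j)}L_iL_j .\]
Over all of $\Z/p^\nu\Z$, the mean of $Y$ is $U$ and the mean of $Y^2$ is at most $V$. Comparing coefficients shows that $pU^2\leq V$. By \eqref{eq:weight}, the integral of $L_{p,e}^2$ over the fibre is at most $\mu_{p'}(x)$ times
\begin{equation}
(1-v^2)L_0^2+2(1+v)L_0U+(1+v)V. \label{eq:fibre}
\end{equation}
By \eqref{eq:suitable} and the inequality of arithmetic and geometric means,
\[2(1+v)L_0U\leq(h+v^2)L_0^2+\bigl(b+p(1-v)\bigr)U^2\leq(h+v^2)L_0^2+bU^2+(1-v)V.\]
When this is inserted in \eqref{eq:fibre}, every term involving $v$ cancels, leaving $(1+h)L_0^2+bU^2+2V$. This proves the first inequality. The second follows from $2L_iL_j\leq L_i^2+L_j^2$.
\end{proof}

\begin{lemma} \label{lem:pairs}
The pair $(\frac2{13},\frac72)$ is suitable for $5$, the pair $(\frac2{17},\frac{18}5)$ is suitable for $7$, and the pair $(\frac4{4p+7},4)$ is suitable for every $p$.
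\end{lemma}

\begin{proof}
Let $\Delta$ be the right side of \eqref{eq:suitable} minus the left side. For the first two pairs we have, respectively,
\[26\Delta=(1-v)(8-64v+130v^2)+v^2,\qquad 85\Delta=(1-v)(21-219v+595v^2)+2v^2,\]
and both quadratic factors have negative discriminant. For the third pair, put $w=v/h$. Then
\[\frac\Delta h=\frac{9+7v}4-(1-v)\,w\Bigl(3+\frac{7v}4-w\Bigr)\geq\frac{9+7v}4-\frac{1-v}4\Bigl(3+\frac{7v}4\Bigr)^2,\]
which is nonnegative because $(1-v)(3+\frac74v)^2\leq9+\frac32v$.
\end{proof}

We use the first two pairs at 5 and 7, and the third at every $p\geq11$. By \eqref{eq:lambdasum} and \eqref{eq:step}, for $p\geq11$ we have $H_p\leq g_pH_{p'}$, where
\[g_p\coloneqq1+\frac4{4p+7}+\frac{2p+6}{(p-1)^2}.\]
In Appendix \ref{app:sum} we show that
\begin{equation}
\sum_{p\geq11}\frac1{(p-1)^2}\prod_{11\leq q<p}g_q<0.0916. \label{eq:sum}
\end{equation}
Adding up the losses \eqref{eq:loss} now gives the following criterion.

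\begin{corollary} \label{cor:criterion}
If $\mu_3$ has total mass $1$ and
\begin{equation}
\frac{H_3}{16}+\frac{H_5}{36}+0.0916\,H_7<1, \label{eq:criterion}
\end{equation}
then at least one $\cS_\omega$ is not a covering system.
\end{corollary}

\section{Upper bounds at the primes 3, 5 and 7} \label{sec:small}

We first choose $\mu_3$. Fix $\omega$. For each $i\geq1$, the system $\cS_\omega$ has at most one congruence of modulus $3^i$. So, starting from the single class modulo 1, we can repeatedly keep two of the three lifts of every class kept so far, while avoiding these congruences. After $\nu$ steps we have $2^\nu$ surviving classes, and we divide the probability of $\omega$ equally among them. Then $\mu_3$ has mass 1 and, conditional on $\omega$, a class modulo $3^i$ with $i\leq\nu$ has measure at most $2^{-i}$.

For finite sets $S$ and $T$ of nonnegative integers, define
\[\langle S,T\rangle\coloneqq\sum_{i\in S}\sum_{j\in T}2^{-\max(i,j)},\qquad z(S)\coloneqq\tfrac34\mathbf 1_{0\in S}+\tfrac14\mathbf 1_{1\in S}.\]
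For $P^-(e)>3$, let $S_e(\omega)$ be the set of $i\geq0$ such that $3^ie$ is a modulus of $\cS_\omega$. Thus $|S_e|=N_\ell$, where $\ell$ is the 3-line through $e$. Expanding the product gives
\begin{equation}
\int L_{3,e}L_{3,e'}\,d\mu_3\leq\E\langle S_e,S_{e'}\rangle. \label{eq:gram}
\end{equation}
The quantity $z$ records whether the two smallest members of a 3-line are in use. The hypotheses on 5-lines and 7-lines will limit how often this can happen.

\begin{lemma} \label{lem:sets}
For all $S$ and $T$ we have
\begin{equation}
2\langle S,T\rangle\leq\langle S,S\rangle+\langle T,T\rangle-z(S)+z(T). \label{eq:cross}
\end{equation}
Moreover, if $r=\max(|S|,1)$ and $(s,t)$ is any of $(\frac54,1)$, $(\frac34,\frac{17}8)$, $(\frac38,\frac{15}4)$, then
\begin{equation}
\langle S,S\rangle\leq\tfrac14+s(r-1)+t\,z(S). \label{eq:linear}
\end{equation}
\end{lemma}

\begin{proof}
Let $D_k=|S\cap[0,k]|-|T\cap[0,k]|$. Since $2^{-i}=\sum_{k\geq i}2^{-k-1}$ and each $D_k$ is an integer,
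\[\langle S,S\rangle+\langle T,T\rangle-2\langle S,T\rangle=\sum_{k\geq0}2^{-k-1}D_k^2\geq\tfrac12D_0+\tfrac14D_1=z(S)-z(T).\]

The bound \eqref{eq:linear} is clear if $S$ is empty. If $S=\{i_1<\cdots<i_r\}$, then $\langle S,S\rangle=\sum_{k=1}^r(2k-1)2^{-i_k}$. For given $r$ and $S\cap\{0,1\}$, this is largest when the other elements of $S$ are $2,3,4,\ldots$ in turn. The terms of the sum are then those in Table \ref{tab:sets}, and they decrease from the second term onward. So $\langle S,S\rangle-s(r-1)$ is maximized by taking the first term together with all later terms that exceed $s$. The resulting maxima are listed in the table, and each is at most $\frac14+t\,z(S)$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l|c|c|c}
$S\cap\{0,1\}$ & $z(S)$ & Terms $(2k-1)2^{-i_k}$ & $s=\frac54$ & $s=\frac34$ & $s=\frac38$\\ \hline
$\emptyset$ & $0$ & $\frac14,\ \frac38,\ \frac5{16},\ \ldots$ & $\frac14$ & $\frac14$ & $\frac14$\\
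$\{1\}$ & $\frac14$ & $\frac12,\ \frac34,\ \frac58,\ \frac7{16},\ \frac9{32},\ \ldots$ & $\frac12$ & $\frac12$ & $\frac{19}{16}$\\
$\{0\}$ & $\frac34$ & $1,\ \frac34,\ \frac58,\ \frac7{16},\ \frac9{32},\ \ldots$ & $1$ & $1$ & $\frac{27}{16}$\\
$\{0,1\}$ & $1$ & $1,\ \frac32,\ \frac54,\ \frac78,\ \frac9{16},\ \frac{11}{32},\ \ldots$ & $\frac54$ & $\frac{19}8$ & $\frac{59}{16}$
\end{tabular}\vspace{2mm}
\caption{The last three columns give the maximum of $\langle S,S\rangle-s(r-1)$.}
\label{tab:sets}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We verify \eqref{eq:criterion}. By \eqref{eq:lambdasum}, the sum of the $\lambda_j$ is $\frac{15}{13}+\frac{31}{32}<2.123$ at the prime 5, and is $\frac{19}{17}+\frac{49}{90}<1.663$ at the prime 7.

Suppose first that (b) holds. The first case of \eqref{eq:linear} gives $\langle S,S\rangle\leq\frac54|S|$ for nonempty $S$, and this also holds for the empty set. Hence $H_3\leq\frac{25}{12}$ by \eqref{eq:gram}. By Lemma \ref{lem:step}, the left side of \eqref{eq:criterion} is at most
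\[\frac{25}{12}\left(\frac1{16}+\frac{2.123}{36}+0.0916\times2.123\times1.663\right)<0.93.\]

Now suppose that (a) holds, and write $G_e=\E\langle S_e,S_e\rangle$ and $z_e=\E\,z(S_e)$. Taking expectations in \eqref{eq:linear} gives
\begin{equation}
G_e\leq\tfrac32+z_e,\qquad G_e\leq1+\tfrac{17}8z_e,\qquad G_e\leq\tfrac58+\tfrac{15}4z_e. \label{eq:three}
\end{equation}
Since $0\leq z_e\leq1$, we have $H_3\leq\frac52$. If $q\in\{5,7\}$ does not divide $e$, then applying (a) to the $q$-lines through $e$ and $3e$ gives
\begin{equation}
\sum_{j\geq0}z_{eq^j}\leq\tfrac34\cdot2+\tfrac14\cdot2=2. \label{eq:budget}
\end{equation}

We next treat the prime 5. Let $P^-(e)>5$. We use the first inequality of \eqref{eq:step}, then \eqref{eq:gram}, and then \eqref{eq:cross} with $S=S_{5^ie}$ and $T=S_{5^je}$ for each pair $1\leq i<j$. This gives
\[\int L_{5,e}^2\,d\mu_5\leq\tfrac{15}{13}G_e+\sum_{j\geq1}\bigl(\lambda_jG_{5^je}+\eta_jz_{5^je}\bigr),\qquad \eta_j\coloneqq\sum_{1\leq i<j}c_{ij}-\sum_{i>j}c_{ij}.\]
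Here $c_{1j}=2.7\times5^{-j}$ for $j\geq1$ and $c_{2j}=2.14\times5^{-j}$ for $j\geq2$, so
\[\lambda_1=0.675,\quad\eta_1=-0.135,\quad\lambda_2=0.215,\quad\eta_2=0.0866,\quad\sum_{j\geq3}\lambda_j=0.07875.\]
Also $\eta_j\leq\lambda_j$ for every $j\geq1$. Apply the first bound of \eqref{eq:three} for $j=0,1$, the second for $j=2$, and the third for $j\geq3$. The resulting coefficient of $z_{5^je}$ is $0.54$ for $j=1$, is $0.543475$ for $j=2$, and is at most $\frac{19}4\times0.07875<0.375$ for $j\geq3$. All of these are less than $0.544$, so \eqref{eq:budget} gives
\begin{align}
\int L_{5,e}^2\,d\mu_5&\leq\tfrac{15}{13}\bigl(\tfrac32+z_e\bigr)+\tfrac32\times0.675+0.215+\tfrac58\times0.07875+0.544(2-z_e)\notag\\
&\leq4.096+0.61z_e. \label{eq:five}
\end{align}
In particular $H_5\leq4.706$.

At the prime 7 we have $\lambda_0=\frac{19}{17}$ and $\lambda_1=\frac{44}{105}$, while the remaining $\lambda_j$ have sum $\frac{49}{90}-\frac{44}{105}<\lambda_1$. Let $P^-(e)>7$. From \eqref{eq:budget} and $0\leq z_{7^je}\leq1$ we get $\sum_j\lambda_jz_{7^je}\leq\lambda_0+\lambda_1$. So \eqref{eq:step} and \eqref{eq:five} give
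\[H_7\leq4.096\left(\frac{19}{17}+\frac{49}{90}\right)+0.61\left(\frac{19}{17}+\frac{44}{105}\right)<7.746.\]
The left side of \eqref{eq:criterion} is therefore less than
\[\frac{2.5}{16}+\frac{4.706}{36}+0.0916\times7.746<0.997. \qedhere\]
\end{proof}

\section{Irreducible polynomials} \label{sec:poly}

Throughout this section $f\in\Z[x]$ is fixed, with $f(0)\neq0$ and $f\neq\pm1$. For $\epsilon=\pm1$ and $n\geq1$ we write
\[F_{\epsilon,n}(x)\coloneqq\epsilon x^n+f(x).\]
Let $k$ be the product of the odd primes $p$ for which $f$ is a $p$-th power in $\Z[x]$. There are finitely many such primes. We say that $f$ is \textit{of square type} if $f$ or $-f$ is a square. The three lemmas below go back in substance to Schinzel \cite{Sch67}, and we prove them in the form we need.

\subsection{Reduction to cyclotomic factors}
A polynomial $u$ is \textit{reciprocal} if $u(x)=\pm x^{\deg u}u(1/x)$. We use the following theorem of Schinzel, as stated and reproved in \cite{FFK}.

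\begin{theorem}[Schinzel] \label{thm:FFK}
Let $g\in\Z[x]$ with $g(0)\neq0$. For all sufficiently large $n$, the polynomial left after removing the irreducible reciprocal factors of $x^n+g(x)$ is irreducible or $\pm1$, unless either $-g$ is a $p$-th power for a prime $p\mid n$, or $g$ is $4$ times a fourth power and $4\mid n$.
\end{theorem}

\begin{lemma} \label{lem:noncyc}
Only finitely many $\Phi_m$ divide some $F_{\epsilon,n}$. Suppose that $n$ is sufficiently large and coprime to $k$, and that $n$ is odd if $f$ is of square type. Then $F_{\epsilon,n}$ is an irreducible polynomial times a product of distinct cyclotomic polynomials.
\end{lemma}

\begin{proof}
If $\theta$ is a root of a reciprocal factor of $F_{\epsilon,n}$, then so is $1/\theta$, and hence $f(\theta)f(1/\theta)=1$. The constant term of $f(x)f(1/x)$ is the sum of the squares of the coefficients of $f$, which exceeds 1. So $\theta$ lies in a finite set depending only on $f$. This proves the first claim.

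If such a $\theta$ is not a root of unity, then $\epsilon\theta^n=-f(\theta)$ holds for at most one $n$. If it is a root of unity, then it is not a root of $F_{\epsilon,n}'$ once $n>|f'(\theta)|$. So for large $n$ the irreducible reciprocal factors are distinct cyclotomic polynomials, of bounded total degree. The remaining factor is nonconstant, and it is irreducible by Theorem \ref{thm:FFK} with $g=\epsilon f$, since our conditions on $n$ exclude both exceptions.
\end{proof}

\begin{lemma} \label{lem:powers}
Suppose that $\Phi_m\mid F_{\epsilon,n}$.
\begin{enumerate}
\item If $\gcd(n,k)=1$, then $\gcd(m,k)=1$.
\item Let $\epsilon=1$ and let $n$ be odd. If $-f$ is a square then $m$ is odd, and if $f$ is a square then $m\equiv2\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $m$-th root of unity, and suppose that $f=\pm u^p$ with $u\in\Z[x]$. Then $u(\zeta)$ is a root of unity in $\Q(\zeta)$, so $u(\zeta)=\pm\zeta^a$ for some $a$. Hence $2n\equiv2pa\pmod m$. If $p$ is odd and divides $m$, then it divides $n$, which proves (1).

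For (2), take $p=2$ and note that $n-2a$ is odd. If $f=-u^2$ then $\zeta^{n-2a}=1$, so $m$ is odd. If $f=u^2$ then $\zeta^{n-2a}=-1$, so $m\equiv2\pmod4$.
\end{proof}

\subsection{Relations among the cyclotomic factors}
The next lemma is where the coefficient $\pm1$ of $x^n$ behaves differently from the coefficient 12 in \eqref{eq:example}.

\begin{lemma} \label{lem:relations}
\leavevmode
\begin{enumerate}
\item Let $q$ be an odd prime and $j\geq1$. If $\Phi_m\mid F_{\epsilon,n}$ and $\Phi_{mq^j}\mid F_{\epsilon',n'}$, then $\Phi_m\mid F_{\epsilon',n'}$.
\item For each odd $d$ there is an integer $a_d$ such that $n\equiv a_d\pmod d$ whenever $\Phi_{2^\alpha d}\mid F_{\epsilon,n}$ for some $\epsilon$ and some $\alpha\geq0$.
\item There is an integer $c$ such that $n\equiv c\pmod4$ whenever $\Phi_{2^\alpha}\mid F_{\epsilon,n}$ for some $\epsilon$ and some $\alpha\geq3$.
\end{enumerate}
\end{lemma}

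\begin{proof}
We use the fact that, for every prime $q$, the polynomial $\Phi_{mq^j}$ is congruent modulo $q$ to a positive power of $\Phi_m$.

For (1), let $\zeta$ be a primitive $m$-th root of unity. Then $\Phi_{mq^j}(\zeta)\in q\Z[\zeta]$, and so
\[\frac{F_{\epsilon',n'}(\zeta)}q=\frac{\epsilon'\zeta^{n'}-\epsilon\zeta^n}q\]
is an algebraic integer. Its conjugates all have absolute value at most $2/q<1$, so it is zero.

For (2), fix an element $\xi$ of order $d$ in the algebraic closure of $\mathbb F_2$. It is a root of every $\Phi_{2^\alpha d}$, so the divisibility gives $\xi^n=f(\xi)$. This determines $n$ modulo $d$.

For (3), the polynomial $x^4-1$ divides $\Phi_{2^\alpha}$ modulo 2. So the divisibility gives $x^n=f(x)$ in $\mathbb F_2[x]/(x^4-1)$, which determines $n$ modulo 4.
\end{proof}

\subsection{Constructing a random odd system}

\begin{proof}[Proof of Theorem \ref{thm:general}]
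Let $\cM$ be the finite set of integers $m$, coprime to $k$ and not powers of 2, such that $\Phi_m$ divides some $F_{\epsilon,n}$. Let $\cM_0$ consist of the $m\in\cM$ which are not of the form $m_1q^j$ with $m_1\in\cM$, $q$ an odd prime and $j\geq1$. By repeated use of Lemma \ref{lem:relations}(1), if $F_{\epsilon,n}$ has a factor $\Phi_m$ with $m\in\cM$, then it has one with $m\in\cM_0$.

Choose $A\geq2$ and an odd $D$, coprime to $k$, so that every element of $\cM_0$ divides $2^AD$. Put $W=\{\pm1\}\times\Z/2^A\Z$. Let $m=2^\alpha d\in\cM_0$ with $d$ odd, and let $\zeta$ be a primitive $m$-th root of unity. Factor the roots of unity $\zeta=\zeta_1\zeta_2$ and $-f(\zeta)=\rho_1\rho_2$ so that $\zeta_1,\rho_1$ have order a power of 2 and $\zeta_2,\rho_2$ have odd order. Then $\Phi_m\mid F_{\epsilon,n}$ if and only if $\epsilon\zeta_1^n=\rho_1$ and $\zeta_2^n=\rho_2$. With $a_d$ as in Lemma \ref{lem:relations}(2), this says that
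\[(\epsilon,n)\in E_m\coloneqq\{(\epsilon,y)\in W:\epsilon\zeta_1^y=\rho_1\}\qquad\text{and}\qquad n\equiv a_d\!\!\pmod d.\]
For each $y$, at most one sign gives a point of $E_m$. For each sign, at most one class of $y$ modulo $2^\alpha$ does so.

For $\omega\in W$, let $\cS_\omega$ be the set of congruences $a_d\pmod d$ such that $\omega\in E_{2^\alpha d}$ for some $2^\alpha d\in\cM_0$. Since $a_d$ does not depend on $\alpha$, the moduli of $\cS_\omega$ are distinct. They are also odd and greater than 1. Suppose that $\omega=(\epsilon,y)$ and that $\cS_\omega$ fails to cover an integer $n_0$, and consider the progression
\begin{equation}
n\equiv y\!\!\pmod{2^A},\qquad n\equiv n_0\!\!\pmod D,\qquad n\equiv1\!\!\pmod k. \label{eq:progression}
\end{equation}
For these $n$, the polynomial $F_{\epsilon,n}$ has no factor $\Phi_m$ with $m\in\cM_0$, and hence none with $m\in\cM$. By Lemma \ref{lem:powers}(1), every cyclotomic factor $\Phi_m$ of $F_{\epsilon,n}$ then has $m$ a power of 2.

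It remains to find a suitable $\omega$. By the definition of $\cM_0$, for each line $\ell$ and each $\alpha\geq0$ there is at most one $m=2^\alpha d\in\cM_0$ with $d\in\ell$. Let $I_{\alpha,\ell}$ be the indicator function of the corresponding set $E_m$, or zero if there is no such $m$. Then
\begin{equation}
N_\ell\leq\sum_{\alpha\geq0}I_{\alpha,\ell}. \label{eq:levels}
\end{equation}

First suppose that $f$ is of square type, and take $\Omega$ to be the single point $(1,1)$. If this point lies in $E_m$, then $\Phi_m\mid F_{1,n}$ for some odd $n$. By Lemma \ref{lem:powers}(2), only one value of $\alpha$ can contribute to \eqref{eq:levels}. Thus $N_\ell\leq1$, and Theorem \ref{thm:cover} provides a progression \eqref{eq:progression} of odd $n$. By Lemma \ref{lem:powers}(2) again, the only possible cyclotomic factors of $F_{1,n}$ are $\Phi_1$ and $\Phi_2$. Both parts of the theorem now follow from Lemma \ref{lem:noncyc}, after discarding finitely many terms of the progression.

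Now suppose that $f$ is not of square type. For part (1), give $\Omega=\{1\}\times\Z/2^A\Z$ the uniform distribution. Then $\E I_{\alpha,\ell}\leq2^{-\alpha}$, so
\[\E\max(N_\ell,1)\leq1+\sum_{\alpha\geq1}\E I_{\alpha,\ell}\leq2.\]
Theorem \ref{thm:cover}(a) provides a progression \eqref{eq:progression} with $\epsilon=1$, and Lemma \ref{lem:noncyc} completes the proof of (1).

For part (2), take $c$ from Lemma \ref{lem:relations}(3) and give
\[\Omega=\{(\epsilon,y)\in W:y\not\equiv c\!\!\pmod4\}\]
the uniform distribution. Since $\Omega$ contains both signs for each of its values of $y$, we have $\E I_{\alpha,\ell}\leq\frac12$. Since it contains three quarters of $W$, we have $\E I_{\alpha,\ell}\leq\frac43\,2^{-\alpha}$. Therefore
\[\E N_\ell\leq\frac12+\frac12+\frac43\sum_{\alpha\geq2}2^{-\alpha}=\frac53.\]
Theorem \ref{thm:cover}(b) provides a sign $\epsilon$ and a progression \eqref{eq:progression} with $n\not\equiv c\pmod4$. The only possible cyclotomic factors of $F_{\epsilon,n}$ are then $\Phi_1$, $\Phi_2$ and $\Phi_4$, and (2) follows from Lemma \ref{lem:noncyc}.
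\end{proof}

\appendix
\section{Bounding the sum over primes} \label{app:sum}

We prove \eqref{eq:sum}. The terms with $p<1000$ are evaluated directly and contribute less than $0.0864$. Intermediate values are given in Table \ref{tab:sum}. We also use
\[\prod_{q<1000}\frac q{q-1}>12.35,\qquad\vartheta(1000)>956,\]
where $\vartheta(x)=\sum_{q\leq x}\log q$.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c|c}
$x$ & 25 & 50 & 100 & 200 & 500 & 1000\\ \hline
Sum of terms with $p\leq x$ & 0.0381 & 0.0549 & 0.0671 & 0.0767 & 0.0834 & 0.0864\\
$\prod_{11\leq q\leq x}g_q$ & 2.89 & 4.78 & 7.36 & 11.46 & 17.87 & 24.23
\end{tabular}\vspace{2mm}
\caption{Upper bounds for the partial sums and products in \eqref{eq:sum}.}
\label{tab:sum}
\end{table}

For the remaining terms we use two bounds of Rosser and Schoenfeld \cite[Theorems 8 and 9]{RS}, in which $\gamma$ is Euler's constant:
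\[\prod_{q\leq x}\frac q{q-1}<e^\gamma\log x\left(1+\frac1{2\log^2x}\right)\quad(x\geq286),\qquad\vartheta(x)<1.01624x\quad(x>0).\]
For $x\geq1000$ the first of these bounds is less than $1.8\log x$. If $q>1000$ and $m=q-1$, then $\frac4{4m+11}\leq\frac1m-\frac2{m^2}$, so
\[g_q\leq1+\frac3m+\frac6{m^2}\leq\left(\frac q{q-1}\right)^3\left(1+\frac3{m^2}\right).\]
The sum of $3/m^2$ over even $m>1000$ is less than $0.0015$. Hence, for $p>1000$,
\[\frac1{(p-1)^2}\prod_{11\leq q<p}g_q\leq\frac{24.23\,e^{0.0015}}{(p-1)^2}\left(\frac{1.8\log p}{12.35}\right)^3<0.076\,\frac{\log^3p}{p^2}.\]
Finally, partial summation with the decreasing function $t^{-2}\log^2t$ gives
\[\sum_{p>1000}\frac{\log^3p}{p^2}\leq(1016.24-956)\frac{\log^21000}{1000^2}+1.01624\int_{1000}^\infty\frac{\log^2t}{t^2}\,dt<0.068.\]
The terms with $p>1000$ therefore contribute less than $0.0052$, and the whole sum is less than $0.0916$.

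\begin{thebibliography}{99}

\bibitem{BBMSTsf} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, \textit{The Erd\H{o}s--Selfridge problem with square-free moduli}, Algebra Number Theory \textbf{15} (2021), 609--626.

\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba, \textit{On the Erd\H{o}s covering problem: the density of the uncovered set}, Invent. Math. \textbf{228} (2022), 377--414.

\bibitem{DLLY} X. Dai, H. Li, J. Li and S. Yi, \textit{On the moduli of distinct covering systems}, arXiv:2611.15110.

\bibitem{Fil02} M. Filaseta, \textit{Coverings of the integers associated with an irreducibility theorem of A. Schinzel}, Number Theory for the Millennium II, A K Peters, 2002, 1--24.

\bibitem{Fil14} M. Filaseta, \textit{Is every polynomial with integer coefficients near an irreducible polynomial?}, Elem. Math. \textbf{69} (2014), 130--143.

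\bibitem{FFK} M. Filaseta, K. Ford and S. Konyagin, \textit{On an irreducibility theorem of A. Schinzel associated with coverings of the integers}, Illinois J. Math. \textbf{44} (2000), 633--643.

\bibitem{Hough} B. Hough, \textit{Solution of the minimum modulus problem for covering systems}, Ann. of Math. (2) \textbf{181} (2015), 361--382.

\bibitem{HN} R. D. Hough and P. P. Nielsen, \textit{Covering systems with restricted divisibility}, Duke Math. J. \textbf{168} (2019), 3261--3295.

\bibitem{MS} N. McNew and J. Setty, \textit{On the densities of covering numbers and abundant numbers}, arXiv:2507.23041.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, \textit{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem{SSS} W. Sawin, M. Shusterman and M. Stoll, \textit{Irreducibility of polynomials with a large gap}, arXiv:1803.10811.

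\bibitem{Sch67} A. Schinzel, \textit{Reducibility of polynomials and covering systems of congruences}, Acta Arith. \textbf{13} (1967), 91--101.

\bibitem{Sch70} A. Schinzel, \textit{Reducibility of lacunary polynomials II}, Acta Arith. \textbf{16} (1970), 371--392.

\end{thebibliography}

\end{document}
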